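# Transducer Synthesis from Multi-Sequential Specifications Is Undecidable on Trees and for Two Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transducer synthesis problem asks for a deterministic transducer that selects, for each input, an output allowed by a given specification. On finite words, it is PSpace-complete for multi-sequential specifications and decidable for all finite-valued ones.

We show that decidability is lost as soon as two parts of the output are computed from different views of the input. On trees, realisability by a deterministic top-down transducer is Σ⁰₁-complete, already for the union of two three-state deterministic transducers restricted to fixed regular domains. On words, realisability by two sequential processes with hierarchical information is Σ⁰₁-complete for unions of two sequential transducers, and for total unions of four. In both settings the size of a smallest realiser has no computable bound. In contrast, inclusion and equivalence of the specifications are decidable, and so is synchronous synthesis on trees.

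## 1 Introduction

**The realisability and synthesis problem.** A specification relates each input to the outputs that are acceptable for it. It is *realisable* in a class of machines if some machine of the class produces an acceptable output whenever one exists. Synthesis is the task of constructing this machine. Büchi and Landweber [3] solved the problem for regular specifications when input and output letters alternate.

**Asynchronous transducer synthesis.** If output may be postponed or produced in batches, realisability by a sequential transducer is undecidable for rational specifications [4]. Filiot, Jecker, Löding and Winter [8] recovered decidability for two classes: the deterministic rational specifications, which include the automatic ones, and the *finite-valued* specifications, which allow a bounded number of outputs per input.

**Multi-sequential specifications.** Exibard, Filiot and Jecker [7] studied the simplest finite-valued specifications, the finite unions of sequential functions, and proved that their realisability problem is PSpace-complete. A realiser follows several components at once and stores the *delay* between their outputs. It must discard components before this delay grows too large. The main step in both [7] and [8] is a computable bound on the delay that a realiser ever needs.

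It is natural to ask whether finite-valuedness alone yields such a bound. The first two test cases are transformations of trees and implementations made of several processes.

**Contributions.** The answer is negative in both cases, with the least possible number of components.

- **Trees (Theorem 9).** It is undecidable whether the union of two deterministic top-down tree transducers, each restricted to a regular domain, has a deterministic top-down realiser. The domains and the transducers can be fixed, except for one word in one rule. In particular, the decidability theorem of [8] fails for 2-valued top-down tree transducers.
- **Words (Theorem 12).** It is undecidable whether the union of two sequential transducers with two output tapes is realised by two sequential processes, one for each tape. This holds even though the first process sees everything that the second one sees. With four components, the specification can be made total.

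We also record that a candidate realiser can be verified (Proposition 2), and that the tree problem is decidable without delay (Proposition 3). These two facts follow from standard methods.

**Difficulties and examples.** The undecidability proof of [4] uses a specification that accepts every output *different* from a given word. A finite-valued specification cannot express this. Moreover, the realiser of a union of two functions has almost no freedom: it only decides when to discard one of them.

We extract an infinite sequence of free choices from this one decision. Let an input describe a point of [0,1] by a list of digits, and colour the input 1 or 2 according to the component that the realiser follows. Two branches of the output must agree on the colour, although they read different branches of the input. This can force inputs that describe the same point to receive the same colour.

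Now require colour 1 at the point 0 and colour 2 at the point 1. The colour must change somewhere, and *the realiser chooses where*. While the digits follow the chosen point, neither component can be discarded. Realisability therefore says that the delay stays bounded along *some* infinite word, and this property can encode a computation.

**Structure of the paper.** Section 2 defines the problem and shows that verification is decidable. Section 3 treats the synchronous setting. Section 4 isolates the colouring argument. Section 5 applies it to trees and to words.

**Related work.** Löding and Winter [12] began the study of synthesis for top-down tree transducers. They proved decidability for relations recognised by deterministic top-down automata. The problem is undecidable for arbitrary tree-automatic relations (see [16]), a class that puts no bound on the number of outputs. Winter [16] obtained decidability when the origins of the realiser must stay close to those of the specification.

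A realiser always exists if it may use regular look-ahead [5]. Removing that look-ahead from a given function is the problem studied in [6]. Synchronous distributed synthesis is undecidable in general, but decidable under hierarchical information [9, 11, 13].

Our colouring argument is the one-dimensional Sperner lemma. Using it to build an infinite execution on which no decision is possible is the bivalence idea of Fischer, Lynch and Paterson [10]. The encoding of a queue by two morphisms goes back to Post [14].

## 2 Transducer synthesis problem

**Words.** We write u ⪯ v if u is a prefix of v. A *sequential transducer* is a deterministic finite automaton that writes a word on each transition, and a further word when the input ends in an accepting state.

**Trees.** Trees are finite and labelled by a ranked alphabet. A word of unary symbols followed by a constant denotes a monadic tree. The *height* of a tree is the largest number of nodes on a root-to-leaf path. Two trees *agree up to a node* λ if both contain λ and they have the same labels on the path from the root to λ, inclusive.

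**Transducers.** A *deterministic top-down tree transducer* (DTOP) has finitely many states, one of them initial. For each state q and input symbol σ of rank r, it has at most one rule

q(σ(x₁,…,x_r)) → ρ.

Here ρ is a tree over the output alphabet whose leaves may also be calls q′(x_j). The transducer rewrites q₀(t) until no call remains, and is undefined on t if it gets stuck. It may copy, delete and permute subtrees. Its domain is effectively regular.

We need two elementary properties.

**Lemma 1 (locality).** *Let U be a DTOP whose right-hand sides have height at most B, and let t ∈ dom(U).*

1. *For each leaf ν of U(t) there is a leaf λ of t with the following property. If t′ ∈ dom(U) agrees with t up to λ, then U(t′) agrees with U(t) up to ν.*
2. *Suppose t′ ∈ dom(U) differs from t only in the label of one leaf. Then U(t) and U(t′) are obtained from one common tree by replacing some of its leaves with trees of height at most B.*

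*Proof.* (1) The output path to ν is written by a sequence of rule applications, each triggered by a call in the preceding one. These rules are applied along a single downward path of t. Extend this path to a leaf λ. The same sequence of rules applies to t′.

(2) Apply all rules except those at the modified leaf. The results for t and t′ coincide. Each remaining call is replaced by one right-hand side. ∎

**Multi-sequential specifications.** An *n-sequential tree specification* is a list of pairs (D_i, L_i), for 1 ≤ i ≤ n. Each D_i is a DTOP, and each L_i ⊆ dom(D_i) is a regular tree language given by an automaton. The list defines

S = { (t, D_i(t)) : 1 ≤ i ≤ n, t ∈ L_i }.

It is *multi-sequential* if it is n-sequential for some n. On monadic trees this is exactly the class of [7], since a sequential transducer can check a regular domain by itself.

**Transducer synthesis problem.** A DTOP U *realises* S if, for each t ∈ dom(S), the tree U(t) is defined and (t, U(t)) ∈ S. As in [12], the behaviour of U outside dom(S) is unconstrained. Equivalently, the realiser may be accompanied by a tree automaton that rejects invalid inputs.

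**Verification.** We use the following result of Seidl, Maneth and Kemper [15], in the formulation of Boiret, Piórkowski and Schmude [2]. Consider a deterministic bottom-up tree automaton with finitely many integer registers. Its updates, and its output at the root, are given by integer polynomials that may depend on the states. It is decidable whether such an automaton outputs 0 on every tree.

**Proposition 2.** *Inclusion between multi-sequential tree specifications is decidable. Consequently, realisability is in Σ⁰₁.*

*Proof.* It suffices to decide whether one component (D, L) is included in S. The polynomial ⟨x,y⟩ = (x+y)² + x is injective on ℕ². Number the output symbols, and put

[δ(t₁,…,t_r)] = ⟨n_δ, ⟨[t₁], … ⟨[t_r], 0⟩ … ⟩⟩.

This coding of trees is injective.

Complete all transducers with arbitrary rules. A bottom-up automaton with one register per transducer state computes the codes of all their outputs by polynomial updates. Its finite state determines membership in L and in each L_i. It outputs 0 if t ∉ L, and otherwise it outputs

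∏_{i : t ∈ L_i} ([D(t)] − [D_i(t)]),

where the empty product is 1. This value is always 0 exactly when the inclusion holds.

A DTOP U realises S exactly when dom(S) ⊆ dom(U) and (U, dom(S)) is included in S. We can therefore enumerate the DTOPs and test each one. ∎

## 3 The synchronous setting

A DTOP is *synchronous* if all its rules have the form

q(σ(x₁,…,x_r)) → δ(q₁(x₁),…,q_r(x_r)).

Its branches still read different parts of the input, but no output is postponed. In this case a finite safety game decides realisability.

**Proposition 3.** *It is decidable whether a multi-sequential tree specification with synchronous components has a synchronous realiser. If one exists, it can be computed.*

*Proof.* We may delete every input symbol whose rank is not the rank of an output symbol, since it occurs in no tree of dom(S). We may then assume that all synchronous transducers are total. Let 𝓑 be a complete deterministic bottom-up automaton, with state set P, such that L_i = {t : 𝓑(t) ∈ F_i} for each i.

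Let **q** be a tuple consisting of one state of each component, and let V be a synchronous DTOP. The *outcome* of V on t from **q** is the pair (𝓑(t), I). Here I is the set of those i for which D_i, started in its state in **q**, produces V(t).

The positions of the game are the pairs (**q**, G) with G ⊆ P × 2^{1,…,n}. A round goes as follows.

1. Adam picks an input symbol σ, of rank r.
2. Eve picks an output symbol δ of rank r and sets G₁,…,G_r. Let I₀ be the set of components that write δ on σ from **q**. For all choices of (p_j, I_j) ∈ G_j, her move must satisfy (σ^𝓑(p₁,…,p_r), I₀ ∩ I₁ ∩ ⋯ ∩ I_r) ∈ G. She loses if she has no such move.
3. If r > 0, Adam picks a child j. Play continues from (**q**^j, G_j), where **q**^j is the tuple of states sent to that child.

Eve wins from (**q**, G) exactly when some V has all its outcomes from **q** in G. Given such a V, she copies its output symbol and takes for G_j the set of outcomes of its j-th successor state. The move is legal because the subtrees can be chosen independently. Conversely, a positional winning strategy is a synchronous DTOP whose states are positions. Its outcomes lie in G, by induction on t.

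It remains to solve the game from the tuple of initial states and the set

G₀ = { (p, I) : p ∉ ⋃_i F_i, or p ∈ F_i for some i ∈ I }. ∎

## 4 The subdivision argument

This section builds two word functions γ₁ and γ₂. It then shows that choosing between them consistently, with bounded delay, is as hard as the halting problem.

**Queue machines.** A *queue machine* consists of disjoint finite sets Q and C and a total map δ : Q × C → C⁺ × Q. If δ(q,c) = (u,q′), then in state q the machine removes c from the front of its queue, appends u, and enters q′. The queue never shrinks.

**Lemma 4.** *There is a queue machine for which it is Σ⁰₁-hard to decide, given an initial state and a nonempty initial queue, whether the queue length stays bounded.*

*Proof.* Fix a Turing machine T with a Σ⁰₁-complete halting set and a tape that is infinite to the right. Write an instantaneous description of T as a word, with the state recorded in the scanned cell. Append a blank and a delimiter ♯, and regard the result as a circular word.

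The queue machine keeps two consecutive cells in its state and the other cells in its queue. Each transition reads the next cell, possibly modifies the three cells now available, and writes the oldest one.

In each round of the circular word, the machine performs one step of T and inserts one blank before ♯. Once T has halted, it only copies. The queue is therefore bounded exactly when T halts. ∎

Fix this machine from now on.

**Dominoes.** Let A be an alphabet with one letter for each element of C and one for each element of Q × C. Define morphisms φ₁, φ₂ : A* → (C ∪ Q)* as follows.

| Letter a | φ₁(a) | φ₂(a) |
|---|---|---|
| c ∈ C | c | c |
| (q,c), where δ(q,c) = (u,q′) | qc | uq′ |

Both morphisms are non-erasing. No φ₁(a) is a prefix of φ₁(b) for a ≠ b. We identify A with {0,…,k−1} in an arbitrary way.

A *configuration* is a word over C ∪ Q with exactly one letter from Q and at least one letter from C. For each configuration z there is exactly one letter a with φ₁(a) ⪯ z. Call it next(z). Writing z = φ₁(a)y, we put z⁺ = yφ₂(a), which is again a configuration.

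Given an initial state q and queue x, let z₀ = qx. Define

z_{m+1} = z_m⁺,  α = next(z₀) next(z₁) ⋯ ∈ A^ω.

The letters of the first kind rotate the configuration until its state is in front. A letter of the second kind then performs one transition of the machine. We call z₀ *bounded* if the lengths |z_m| are bounded. By Lemma 4, this property is Σ⁰₁-hard.

Put

γ₁(w) = φ₁(w),  γ₂(w) = z₀ φ₂(w).

If v is the prefix of α of length m, induction on m gives

γ₂(v) = γ₁(v) z_m.  (1)

**Lemma 5.** *If v ⪯ w and γ₁(v) ⪯ γ₂(w), then v is a prefix of α.*

*Proof.* Suppose v′a ⪯ v, where v′ is the prefix of α of length m. Both γ₁(v′)φ₁(a) and γ₂(v′) = γ₁(v′)z_m are prefixes of γ₂(w). Hence φ₁(a) and z_m are comparable in the prefix order. So are φ₁(a) and φ₁(next(z_m)), which forces a = next(z_m). The lemma follows by induction. ∎

**Colourings.** A word w ∈ A* describes a subinterval of [0,1] in base k. The pairs (w,0) and (w,1) stand for its left and right endpoints. Condition (b) below says that pairs standing for the same point have the same colour.

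**Definition 6.** A *B-colouring of depth n* is a map μ : A^{≤n} × {0,1} → {1,2} with the following properties.

- **(a)** μ(ε,0) = 1 and μ(ε,1) = 2.
- **(b)** For |w| < n and 0 < j < k,

  μ(w,0) = μ(w·0, 0),  μ(w·(j−1), 1) = μ(w·j, 0),  μ(w·(k−1), 1) = μ(w,1).
- **(c)** If μ(w,0) ≠ μ(w,1), then γ₁(w) = yy₁ and γ₂(w) = yy₂ for some words y, y₁, y₂ with |y₁|, |y₂| ≤ B.

**Lemma 7 (subdivision).** *If B-colourings of every depth exist, then |z_m| ≤ B for all m.*

*Proof.* Fix m, and take a B-colouring of depth n = m + B. Call w *bivalent* if μ(w,0) ≠ μ(w,1).

The empty word is bivalent by (a). If w is bivalent and |w| < n, then some wa is bivalent. Otherwise (b) would give the chain

μ(w,0) = μ(w·0, 0) = μ(w·0, 1) = μ(w·1, 0) = ⋯ = μ(w·(k−1), 1) = μ(w,1).

So there is a word w of length n all of whose prefixes are bivalent. Let v be its prefix of length m.

Apply (c) to w, and let y be the common prefix it provides. Since φ₁ is non-erasing,

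|γ₁(v)| ≤ |γ₁(w)| − B ≤ |y|.

Thus γ₁(v) ⪯ y ⪯ γ₂(w), and Lemma 5 shows that v is a prefix of α. Now apply (c) to v and use (1). This gives |z_m| = |γ₂(v)| − |γ₁(v)| ≤ B. ∎

**The threshold strategy.** Suppose now that z₀ is bounded, so that Z = {z_m : m ≥ 0} is finite. We place the change of colour at the point described by α.

The *modes* are the elements of Z ∪ {1,2}. For a mode p, a letter a ∈ A and an index j ∈ {0,…,k}, we define a next mode τ(p,a) and a colour χ(p,j).

For i ∈ {1,2}, put τ(i,a) = χ(i,j) = i. For z ∈ Z, put

- τ(z,a) = 1 if a < next(z), τ(z,a) = z⁺ if a = next(z), and τ(z,a) = 2 if a > next(z);
- χ(z,j) = 1 if j ≤ next(z), and χ(z,j) = 2 otherwise.

Let τ(w) be the mode reached from z₀ on w, and let μ*(w,e) = χ(τ(w), ek) for e ∈ {0,1}.

**Lemma 8.** *Assume that z₀ is bounded.*

1. *We have μ\*(ε,0) = 1 and μ\*(ε,1) = 2. For all w, a and e, we have μ\*(wa,e) = χ(τ(w), a+e).*
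2. *There is a sequential transducer V which, on reading w and then a letter announcing e, writes γ_i(w)·i, where i = μ\*(w,e).*

*Proof.* (1) For every z ∈ Z we have χ(z,0) = 1 and χ(z,k) = 2. This gives the first two equalities.

For the third, we check that χ(τ(p,a), ek) = χ(p, a+e) for every mode p. This is immediate if p ∈ {1,2}. Let p = z ∈ Z. Both sides equal 1 if a < next(z), and both equal 2 if a > next(z). If a = next(z), both equal 1 + e.

(2) The states of V are the modes.

- In mode z ∈ Z, on a letter a, it writes φ₁(a) if a ≤ next(z), and zφ₂(a) otherwise.
- In mode i ∈ {1,2}, on a letter a, it writes φ_i(a).

After reading w, it has written γ_i(w) if it is in mode i. If it is in mode z, it has written γ₁(w), and γ₂(w) = γ₁(w)z by (1).

On the final letter, V writes i in mode i. In mode z, it writes 1 if e = 0, and z·2 if e = 1. ∎

## 5 The asynchronous setting

We now construct specifications whose realisers induce colourings. The first two conditions of Definition 6 come from the specification. The third holds because a transducer writes a bounded amount in each step.

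### 5.1 Trees

**Theorem 9.** *Realisability of multi-sequential tree specifications by a DTOP is Σ⁰₁-complete. Hardness holds for specifications (D₁,L₁), (D₂,L₂) such that:*

- *each D_i has three states and copies only at the root;*
- *L₁, L₂ and D₁ are fixed;*
- *D₂ is fixed except for one word in its initial rule.*

*Proof.* Membership is Proposition 2. Given z₀, we construct a specification S that is realisable exactly when z₀ is bounded.

**The inputs.** The binary input symbols are ▷ and the letters of A. The constants are

- two *end symbols* ⟨0⟩ and ⟨1⟩,
- an *idle symbol* ⊥,
- *questions* ?₀,…,?_k.

A *comb* is a tree

t = ▷(s₀, a₁(s₁, … a_n(s_n, ⟨e⟩) … )),

where each *side leaf* s_m is ⊥ or a question. Its *spine* is the pair (a₁⋯a_n, e).

The comb is *legal* if, whenever s_m = ?_j, one of the following holds:

- m = n and j = ek;
- m = n−1 and j = a_n + e.

Informally, the question ?_j at position m names the j-th subdivision point of the interval a₁⋯a_m. In a legal comb, this is also the point named by the spine. Replacing a question by ⊥ preserves legality.

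Let L₁ consist of the legal combs whose spine is not (ε,1). Let L₂ consist of those whose spine is not (ε,0). Both languages are regular and independent of z₀. Their union is the set of all legal combs.

**The components.** The output alphabet has a binary symbol f, the letters of C ∪ Q as unary symbols, and the constants ⊥, 1 and 2. Put y₁ = ε and y₂ = z₀. For i ∈ {1,2}, the transducer D_i has the following rules, for all a, j and e:

- init(▷(x,x′)) → f( f(r(x), r(x′)), y_i · s(x′) )
- r(a(x,x′)) → f(r(x), r(x′))
- r(?_j) → i,  r(⊥) → ⊥,  r(⟨e⟩) → ⊥
- s(a(x,x′)) → φ_i(a) · s(x′)
- s(⟨e⟩) → i

The left subtree of D_i(t) has the shape of t. It carries i at the place of each question, and ⊥ at every other leaf. If t has spine (w,e), the right subtree is the monadic tree γ_i(w)·i.

**If z₀ is bounded, then S is realisable.** The realiser starts two copies at the root, as D_i does.

The left copy tracks the mode along the spine. At position m it passes the mode τ(a₁⋯a_m) to the side leaf. It answers ?_j in mode p by χ(p,j), and otherwise behaves as the state r. The right copy runs the transducer V of Lemma 8 along the spine.

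Let t be legal with spine (w,e), and put i = μ*(w,e). The right copy writes γ_i(w)·i. A question at the last position receives the answer χ(τ(w), ek) = i. A question at the preceding position also receives the answer i, by Lemma 8(1).

The output is therefore D_i(t). Moreover t ∈ L_i, because μ*(ε,0) = 1 and μ*(ε,1) = 2.

**If S is realisable, then z₀ is bounded.** Let U be any DTOP that realises S, and let B bound the height of its right-hand sides. We make no assumption on how U traverses its input.

The *colour* of a legal comb t is the constant i at the end of the right subtree of U(t). Then U(t) = D_i(t) and t ∈ L_i. Write t(w,e) for the comb with spine (w,e) and no question. Let μ(w,e) be its colour.

*Claim 1. Every legal comb with spine (w,e) has colour μ(w,e).*

Apply Lemma 1(1) to t(w,e) and to the leaf ν of the right subtree of its output. Suppose the resulting input leaf λ is the side leaf at some position m.

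For every word v, the comb t(a₁⋯a_m v, e) agrees with t(w,e) up to λ. All these combs would then have outputs with the same right subtree. But that subtree has height at least |v|, a contradiction.

So λ is the end leaf. All combs with spine (w,e) agree up to that leaf, which proves the claim.

*Claim 2. Two legal combs have the same colour if they have the same letters a₁,…,a_m and the same question at position m.*

Let t be one of them. Let ν be the leaf that corresponds to s_m in the left subtree of U(t). Its label is the colour of t. Apply Lemma 1(1) to ν, and suppose that λ is not the side leaf at position m.

Replace s_m by ⊥. The new comb is legal and agrees with t up to λ. Yet both D₁ and D₂ label ν by ⊥ on this comb, a contradiction.

So λ is the side leaf at position m. The two combs agree up to it, which proves the claim.

We can now check that μ, restricted to any depth, is a B-colouring.

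- **(a)** The comb t(ε,0) belongs only to L₁, and t(ε,1) belongs only to L₂.
- **(b)** Place a single question at position |w|. The question ?₀ is legal with both spines (w,0) and (w·0, 0). For 0 < j < k, the question ?_j is legal with both (w·(j−1), 1) and (w·j, 0). The question ?_k is legal with both (w·(k−1), 1) and (w,1). Claims 1 and 2 give the required equalities.
- **(c)** The combs t(w,0) and t(w,1) differ only in one leaf. If their colours differ, the right subtrees of their outputs are γ₁(w)·1 and γ₂(w)·2, in some order. By Lemma 1(2), these words coincide apart from suffixes of length at most B.

Lemma 7 now gives |z_m| ≤ B for all m. ∎

Two components are necessary, since a specification (D₁,L₁) is realised by D₁.

**Corollary 10.** *It is undecidable whether a nondeterministic top-down tree transducer is realised by a DTOP, even under the promise that it has at most two outputs on each input.*

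*Proof.* The specification above is defined by a nondeterministic transducer that guesses i at the root and simulates D_i. Its left copy visits every input node, so it can also run a nondeterministic top-down automaton for L_i. ∎

**Corollary 11.** *No computable function of a realisable 2-sequential tree specification bounds the size of its smallest realiser. The same holds for the height of the right-hand sides of a realiser, even if infinitely many states are allowed.*

*Proof.* The proof that |z_m| ≤ B does not use the finiteness of the state set. A computable bound on B would therefore give a computable bound on the length of every bounded queue. Boundedness could then be decided by simulating the machine until it exceeds that bound or repeats a configuration. ∎

The incremental algorithm of [7] tries increasing delays up to a computable cut-off. Corollary 11 shows that no such cut-off exists on trees.

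### 5.2 Words

The two branches of a tree transducer can be replaced by two processes reading a word.

A *two-process specification* consists of a letter-to-letter morphism o on the input alphabet and a finite union S of sequential transducers with two output tapes. A *realiser* is a pair (U₁,U₂) of ordinary sequential transducers such that

(u, (U₁(u), U₂(o(u)))) ∈ S  for all u ∈ dom(S).

The processes do not communicate. Their information is hierarchical: U₁ sees the entire input, and U₂ sees its image under o.

**Theorem 12.** *Two-process realisability is Σ⁰₁-complete. Hardness holds for unions of two sequential transducers. It also holds for unions of four sequential transducers whose domain is the set of all input words.*

*Proof.* For membership, view inputs as monadic trees and pairs of outputs as trees f(v₁,v₂). Proposition 2 then allows us to verify a candidate pair.

**The specifications.** Use A, the end symbols, ⊥ and the questions as input letters. Let o replace each question by ⊥ and fix the other letters.

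A *padding* of a comb is a word

s₀^{M₀} a₁ s₁^{M₁} ⋯ a_n s_n^{M_n} ⟨e⟩,  with all M_m ≥ 1.

Let L′_i be the regular language of paddings of combs in L_i.

For any input word u, let w(u) be its projection on A. Let h(u) be the length of its first maximal factor of questions, or 0 if u has no question. For i, i′ ∈ {1,2}, the function

E_{i,i′}(u) = ( i^{h(u)}, γ_{i′}(w(u))·i′ )

is sequential.

Let S′ be the union of E_{1,1} restricted to L′₁ and E_{2,2} restricted to L′₂. Let S″ extend S′ by allowing all four values E_{i,i′}(u) whenever u ∉ L′₁ ∪ L′₂. Then S″ is total. It is the union of four sequential transducers, one for each pair (i,i′).

Every realiser of S″ realises S′. It is therefore enough to prove the following two implications.

**If z₀ is bounded, then S″ is realisable.** Both processes track the mode on the letters of A.

Suppose U₁ meets its first question ?_j in mode p. It writes χ(p,j) for every letter of that maximal factor of questions, and writes nothing else.

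The process U₂ simulates V on the letters of A. When the input ends, it completes the output with e = 1 if the last letter was ⟨1⟩, and with e = 0 otherwise.

On every input, the resulting pair is some E_{i,i′}(u). On a padding of a legal comb with spine (w,e), Lemma 8 lets us take i = i′ = μ*(w,e), and this padding belongs to L′_i.

**If S′ is realisable, then z₀ is bounded.** Let (U₁,U₂) be a realiser. Let B bound the lengths of all its transition outputs and final outputs.

Fix a depth n. Choose positive integers M₀,…,M_n such that

M_m > B(M_{m+1} + 3)  for all m < n.

We consider combs with at most n spine letters and at most one question. We always pad position m to length M_m. Each such legal comb has a colour, namely the last letter written by U₂.

Combs with the same spine have the same observation under o. Their colour is thus a function μ(w,e) of the spine. It satisfies (a) by the definition of L′₁ and L′₂.

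For (b), take a legal comb whose question is at position m < n. The complete output of U₁ consists of M_m copies of the colour. At most M_{m+1} + 2 input letters follow the block of questions. Hence U₁ writes at most B(M_{m+1} + 3) < M_m letters after that block.

So U₁ has written the colour at least once by the end of the block. The colour therefore depends only on a₁⋯a_m and on the question. The pairs of spines listed in the proof of Theorem 9 now give (b).

For (c), the paddings of t(w,0) and t(w,1) differ only in their last letter. The two outputs of U₂ therefore coincide apart from suffixes of length at most 2B.

Thus 2B-colourings of every depth exist, and Lemma 7 shows that z₀ is bounded. ∎

As in Corollary 11, the size of a smallest realiser has no computable bound.

The number two is again optimal. With a single component, the first tape is already computed by a sequential transducer. The second process exists exactly when the rational relation between o(u) and the second output is a sequential function. This is decidable [1].

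## 6 Conclusion

The decidability of finite-valued synthesis on words depends on having a single reader of the input. With two readers and two allowed outputs, a realiser must choose where its decision changes, and it must carry the delay between both components along the chosen word. This makes synthesis undecidable on trees and for hierarchical pairs of processes, although verification remains decidable.

Two cases are not settled here. First, the reduction on trees uses domains that a deterministic top-down automaton cannot check. It does not cover total tree specifications, or unions in which each L_i is the whole domain of D_i. Second, it copies once at the root, so it does not cover components that never copy. These are the natural remaining candidates for a decidable extension of [7, 8] to top-down tree transducers.
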